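\documentclass[pra,twocolumn,floatfix,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Smallest fractional charge of a vortex in a Bose-Einstein condensate of arbitrary spin}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine, for every spin $f$, the smallest vortex charge that can occur in an energetically stable phase of a Bose-Einstein condensate (BEC) with zero magnetization and two-body contact interactions. It is $1/2$, $1/3$, $1/2$, $1/3$ for $f=1,2,3,4$, and $1/(2f-1)$ for all $f\ge5$. For $f\ne5$ this charge is shown to occur in a true mean-field ground state. For every $f\ge6$ we give explicit interactions and prove that the ground state is unique up to symmetry. We also prove that every rational number is the charge of a vortex in the unmagnetized ground state of some spinor BEC. In the phases of charge $1/(2f-1)$ we find which vortices split and give an exact trapped vortex solution. All results are analytic.
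\end{abstract}

\maketitle

\section{Introduction}

The circulation around a vortex in a scalar Bose-Einstein condensate (BEC) of atoms of mass $M$ is $2\pi\hbar n/M$, with an integer charge $n$. In a spinor BEC a rotation of the spin can make up for part of the winding of the phase, and $n$ can be a fraction \cite{review}. The familiar examples are the charge $1/2$ in the spin-1 polar phase \cite{Ho,Zhou} and the charge $1/3$ in the spin-2 cyclic phase \cite{Ciobanu,third}. Both phases are unmagnetized, which is why their circulation is quantized.

Gautam and Adhikari \cite{GA} classified the vortices of charge below unity in unmagnetized spin-1 and spin-2 BECs and studied their statics and dynamics. They expected new charges to appear for spin 3, and they raised the question of charges above unity. The phases and vortices of a spin-3 BEC have been cataloged using symmetry and numerical minimization \cite{spin3,Barnett,KU}. One of these phases has a fivefold axis, but it is magnetized, and its circulation is not simply quantized \cite{KU}. For higher spin $f$ there are lists of inert states \cite{inert}, a numerical survey for spin 8 \cite{Lian}, and a rigorous description of ferromagnetic ground states \cite{WeiZhen}. Closest to our subject, Liu and Yang \cite{Liu} observed that two-component solutions on a ring have fractional windings with denominators below $2f$. They suggested charges $1/3$, $1/4$, and $1/5$ for spin 3. Such counting does not tell whether the underlying spinor is stable for any interaction. There are only $f+1$ scattering lengths, and they have to control the energy on a sphere of dimension $4f+1$.

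In this paper we obtain the following results within mean-field theory.

(i) The smallest positive charge in a stable unmagnetized phase, over all choices of the scattering lengths, is
\begin{equation}
\begin{array}{c|ccccc}
f&\ 1\ &\ 2\ &\ 3\ &\ 4\ &\ge5\\ \hline
n_{\min}&1/2&1/3&1/2&1/3&1/(2f-1)
\end{array}
\label{main}
\end{equation}
For $f\neq5$ it is attained in a ground state. For $f=5$ we prove only that it is attained at a strict local minimum of the energy.

(ii) For every $f\ge6$, explicit interactions have a unique ground state up to symmetry, which is unmagnetized and carries the charge $1/(2f-1)$.

(iii) The charges that occur in unmagnetized ground-state phases, with all spins taken together, are exactly the rational numbers.

The main tool is a sharp inequality between the quadrupole and hexadecapole moments of a spinor. Takahashi \cite{Takahashi} proved an inequality between the magnetization and the singlet amplitude for all $f$, and asked for inequalities involving the nematic tensor; ours is of this kind. Its proof uses a rotation to remove concave terms from a quartic energy. An analogous device, fixing the center of mass, is known for attractive-repulsive energies in Euclidean space \cite{Lopes}.

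Section \ref{II} sets out the model. Results (i) and (ii) are derived in Sec.~\ref{III}, and result (iii) in Sec.~\ref{IV}. Section \ref{V} treats the statics and dynamics of the vortices in the new phases. A summary and discussion follow in Sec.~\ref{VI}.

\section{GP equations for a spin-$f$ BEC}
\label{II}

Let $f\ge1$ be an integer and write the wave function as $\psi=\sqrt\rho\,\zeta$, where $\zeta=\sum_m\zeta_m\ket m$ is a unit spinor. At zero magnetic field the dimensionless Gross-Pitaevskii (GP) equations are $i\partial_t\psi_m=\delta E/\delta\psi_m^*$, with \cite{review}
\begin{align}
E&=\int\Big[\tfrac12|\nabla\psi|^2+V\rho+\tfrac12\rho^2e(\zeta)\Big]d{\bf r},\\
e(\zeta)&=\sum_{S=0,2,\dots,2f}g_S\,\|P_S\,\zeta\otimes\zeta\|^2 .\label{e}
\end{align}
Here $V$ is the trap, $P_S$ projects a pair of atoms on total spin $S$, and $g_S$ is proportional to the scattering length $a_S$. Adding a constant to all $g_S$ adds that constant to $e$. Every example below can therefore be realized with positive scattering lengths.

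With $\bf f$ the spin matrices and $J=f(f+1)$, the magnetization, singlet amplitude, and nematic tensor are
\begin{gather}
{\bf F}=\av{\bf f},\qquad\Theta=\sum_m(-1)^m\zeta_m\zeta_{-m},\nonumber\\
N_{ab}=\tfrac12\av{f_af_b+f_bf_a},\qquad {\rm Tr}\,N=J .
\end{gather}
Let $t_L$ be the monic polynomials of degree $L$ that are orthogonal on the points $-f,\dots,f$. In particular,
\begin{gather}
t_2=m^2-\frac J3,\qquad t_3=m^3-\frac{3J-1}{5}m,\nonumber\\
t_4=m^4-\frac{6J-5}{7}m^2+\frac{3J(J-2)}{35}.
\end{gather}
The operator $t_L(f_z)$ is the axial component of a spherical tensor of rank $L$ \cite{Var}. The other components follow by commuting with $f_\pm$. The squared norm of the expectation of this tensor is the rotational invariant
\begin{gather}
T_L=\sum_{\mu=0}^Lw_{L\mu}|X_{L\mu}|^2,\label{TL}\\
X_{L\mu}=\av{f_+^\mu\,p_{L\mu}(f_z+\mu/2)},\nonumber\\
w_{L0}=1,\quad w_{L\mu}=\frac{2\,(L!)^2}{(L-\mu)!\,(L+\mu)!}\quad(\mu\ge1).\nonumber
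\end{gather}
Here $p_{L\mu}$ is the $\mu$th central difference of $t_L$, normalized to be monic. We need $p_{L0}=t_L$, $p_{LL}=1$, $p_{L,L-1}(x)=x$, and
\begin{equation}
p_{31}=x^2-\frac{4J-3}{20},\qquad p_{42}=x^2-\frac{J-2}{7}.
\end{equation}
One has $T_1=|{\bf F}|^2$ and $T_2=\frac23{\rm Tr}N^2-\frac29J^2$.

These invariants are contact interactions of the form (\ref{e}). For $|\Theta|^2$ the couplings are $g_S=(2f+1)\delta_{S0}$, and for $T_L$ they are \cite{Var}
\begin{equation}
g_S=(2L+1)\begin{Bmatrix}f&f&S\\ f&f&L\end{Bmatrix}\sum_mt_L(m)^2 .\label{gS}
\end{equation}
This is a polynomial of degree $L$ in $S(S+1)$. By interpolation in the $f$ channels $S>0$, every contact interaction is a linear combination of $1,T_1,\dots,T_{f-1}$ and $|\Theta|^2$.

\section{Classification of fractional-charge vortices}
\label{III}

The energy $e$ is constant on the orbit $\{e^{i\theta}U\zeta\}$ of a spinor under gauge transformations and spin rotations $U$. We call the orbit a \emph{stable phase} if all sufficiently close spinors outside it have a strictly larger energy. This excludes accidental continuous degeneracies, where the order-parameter space is not a single orbit. A stable phase that also minimizes $e$ globally is a \emph{ground-state phase}. A phase is \emph{unmagnetized} if ${\bf F}=0$.

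A vortex is described, away from its core, by a loop in the orbit. For ${\bf F}=0$ the superfluid velocity is $\nabla\theta$, so the charge is $n=\Delta\theta/2\pi$. The loop closes if its final rotation satisfies $U\zeta=\chi\zeta$ with $\chi=e^{-2\pi in}$. If all rotations about some axis preserve $\zeta$ up to a phase, then ${\bf F}=0$ forces that phase to be 1. The possible $\chi$ thus form a finite cyclic group, of order $D$ say. \emph{The charges are all the integer multiples of $1/D$.}

Suppose that $D\ge3$. Take a rotation whose $\chi$ has order $D$, with axis $z$ and angle $\alpha$. Every occupied component satisfies $e^{-im\alpha}=\chi$ \cite{Barnett}. Hence $D$ divides the difference of any two occupied $m$. Since $\chi^2\ne1$, neither $m=0$ nor a pair $\pm m$ is occupied. Since $F_z=0$, both signs of $m$ occur. It follows in all cases that
\begin{equation}
D\le\max(2,\,2f-1),\label{bound}
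\end{equation}
in agreement with the counting of Ref.~\cite{Liu}. If only two components are occupied, the spinor is, up to symmetry,
\begin{equation}
\zeta[m,m']=\frac{\sqrt{m'}\,\ket m+\sqrt m\,\ket{-m'}}{\sqrt{m+m'}},\quad m\ge m'>0 .
\end{equation}
Its rotations about $z$ give a group of $\chi$ of order $(m+m')/\gcd(m,m')$.

We use two tests of stability. The first concerns the set $Z$ of unit spinors with ${\bf F}=0$ and $\Theta=0$. Let $\bar\zeta$ be the time reverse of $\zeta$. The gradients of the six real constraints are proportional to $\zeta$, $\bar\zeta$, $i\bar\zeta$, and $f_a\zeta$. On $Z$ the first three are orthogonal, as real vectors, to each other and to the $f_a\zeta$. Here we use $\av{\bar\zeta|f_a|\zeta}=0$, which holds because the $S=1$ channel is antisymmetric. A vanishing real combination of the $f_a\zeta$ would make $\zeta$ an $m=0$ state, with $|\Theta|=1$. So $Z$ is a manifold of dimension $4f-4$, whereas an orbit has dimension at most 4. For $f\ge3$, an energy built from $|{\bf F}|^2$ and $|\Theta|^2$ alone therefore has no stable phase in $Z$.

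The second test is the second variation. Let $m>m'$, so that $\zeta=\zeta[m,m']$ lies in $Z$, and let
\begin{equation}
e=c_0+c_1|{\bf F}|^2+c_2|\Theta|^2+\sum_{2\le L<m+m'}b_LT_L .
\end{equation}
All $X_{L\mu}$ with $\mu\ge1$ in this sum vanish at $\zeta$. Thus $\zeta$ is stationary exactly when
\begin{equation}
\phi(m)=\phi(-m'),\qquad\phi(j)\equiv2\sum_Lb_LX_{L0}\,t_L(j).\label{stat}
\end{equation}
Take a vector $\delta$ tangent to $Z$ with no components along $\ket m$ and $\ket{-m'}$. For the normalized spinor along $\zeta+\epsilon\delta$, the $c_1$ and $c_2$ terms are $O(\epsilon^4)$. The energy changes by $\epsilon^2B(\delta)+O(\epsilon^3)$, where
\begin{align}
B(\delta)={}&\sum_j[\phi(j)-\phi(m)]\,|\delta_j|^2\nonumber\\
&+\sum_Lb_L\sum_{\mu\ge1}w_{L\mu}|X'_{L\mu}|^2 .\label{B}
\end{align}
A prime on $X_{L\mu}$ or $\Theta$ denotes its variation to first order in $\delta$.

\subsection{Spin-1, spin-2, and spin-3 BECs}

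For $f=1$ and $2$, the polar and cyclic ground states \cite{Ho,Ciobanu} attain the bound (\ref{bound}).

For $f=3$, the selection rules above leave three candidates with $D\ge3$, namely $\zeta[3,2]$, $\zeta[3,1]$, and $\zeta[2,1]$. The only multipole coupling is $b_2$, and Eq.~(\ref{stat}) becomes $b_2(mm'-4)(m^2-m'^2)=0$. Hence $b_2=0$, and the first test excludes all three. No stable unmagnetized spin-3 phase has charge $1/3$, $1/4$, or $1/5$.

The value $D=2$ is attained by the octahedral state $\zeta[2,2]$ \cite{spin3,Barnett}. It minimizes $e=T_2-|\Theta|^2$, with $T_2=0$ and $|\Theta|=1$. Up to a phase, every minimizer lies on the six-dimensional sphere $\zeta=\bar\zeta$ and has zero quadrupole moment. On this sphere the differential of the quadrupole moment has rank at least 3 at $\zeta[2,2]$, because $f_+^2\zeta$ and $(f_zf_\pm+f_\pm f_z)\zeta$ are nonzero and occupy disjoint components. The nearby minimizers on the sphere therefore form just the three-dimensional rotation orbit, and we have a ground-state phase.

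\subsection{Spin-4 BEC}

For $f=4$ there are four candidates with $D\ge4$, listed in Table \ref{tab}. The multipole couplings are $b_2$ and $b_3$. By the first test they cannot both vanish, and Eq.~(\ref{stat}) fixes them up to a real factor. The table gives, for each candidate, two directions in which $B$ has opposite signs. Each candidate is thus a saddle for either sign of the factor, and $D\le3$.

\begin{table*}[t]
\caption{Second variation (\ref{B}) for the spin-4 candidates. All vectors $\delta$ are tangent to $Z$. The entries follow from $X_{20}=mm'-20/3$, $X_{30}=mm'(m-m')$, and $\av{j+1|f_+|j}^2=(4-j)(5+j)$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccclr}
$[m,m']$&$(b_2,b_3)$&$\phi(j)-\phi(m)$&$\delta$&$B(\delta)$\\ \hline
$[4,3]$&$(-27,10)$&$48(j-4)(j+3)(5j-1)$&$\ket{-1}$&$5040$\\
&&&$\ket2$&$-2160$\\
$[4,1]$&$(9,5)$&$24(j-4)(j+1)(5j+13)$&$\ket2$&$240$\\
&&&$2\ket2+\ket{-3}$&$-720$\\
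$[3,2]$&$(-216,5)$&$12(j-3)(j+2)(5j+29)$&$\sqrt{45}\ket{-4}-\sqrt{14}\ket0$&$89208$\\
&&&$\ket{-4}$&$-1512$\\
$[3,1]$&$(-216,55)$&$132(j-3)(j+1)(5j+22)$&$\ket{-4}$&$13860$\\
&&&$\sqrt{27}\ket2-\sqrt7\ket{-2}-\sqrt{21}\ket{-4}$&$-252900$
\end{tabular}
\end{ruledtabular}
\end{table*}

To attain $D=3$, consider the cubic harmonics
\begin{align}
u_0&=\sqrt{5/24}\,(\ket4+\ket{-4})+\sqrt{7/12}\,\ket0,\nonumber\\
u_1&=\sqrt{7/24}\,(\ket4+\ket{-4})-\sqrt{5/12}\,\ket0,\nonumber\\
u_2&=(\ket2+\ket{-2})/\sqrt2 .
\end{align}
They span the spinors fixed by the half turns about $x$, $y$, and $z$. The states $\zeta_\pm=(u_1\pm iu_2)/\sqrt2$ have tetrahedral symmetry \cite{inert}, and the threefold rotations give a $\chi$ of order 3. There is no tetrahedral invariant of rank 1, 2, or 5. Hence
\begin{equation}
e=|\Theta|^2+T_1+T_2+T_5\label{e4}
\end{equation}
vanishes at $\zeta_+$, which is therefore a ground state.

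It remains to exclude zero modes of the Hessian normal to the orbit. They form a real representation of the tetrahedral group, acting as $\chi^{-1}U$. Each of the three real irreducible representations of this group has a nonzero vector fixed either by all half turns or by a threefold rotation. It suffices to check these two kinds of modes.

(a) A normal mode fixed by the half turns is $\delta=x\zeta_-+yu_0$. The condition $\Theta'=0$ gives $x=0$. Then $X'_{20}$ and ${\rm Re}X'_{22}$ are nonzero multiples of ${\rm Re}\,y$ and ${\rm Im}\,y$, so $y=0$.

(b) With a suitably oriented threefold axis as $z$, both $\zeta_+$ and a mode fixed by that rotation occupy only $m=4,1,-2$. Normalization and $F_z=X_{20}=0$ fix the populations to be $(7,4,16)/27$, so the mode can change only the three phases. Now $X_{53}$ is a sum of two terms, containing $p_{53}(5/2)$ and $p_{53}(-1/2)$. They cannot both vanish, as $p_{53}=x^2-{\rm const}$, so they are nonzero and opposite. Then $X'_{53}=0$ makes the phase changes linear in $m$, and the mode is tangent to the orbit.

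Thus $\zeta_+$ is a ground-state phase with $D=3$.

\subsection{Spin-5 BEC}

Take $\zeta[5,4]$, which has $D=9$, and $(b_2,b_3,b_4)=(-64,12,1)$. Here $(X_{20},X_{30},X_{40})=(10,20,-8)$, and
\begin{equation}
\phi(j)-\phi(5)=-16(j-5)(j+4)(j^2-29j+46),
\end{equation}
so the state is stationary. The 16-dimensional tangent space of $Z$ is spanned by the four directions along the orbit and the six complex components $\delta_3,\dots,\delta_{-2}$. For $\mu=2,3,4$ define
\begin{align}
x_\mu&=\zeta_5\av{5|f_+^\mu|5-\mu}\,\delta_{5-\mu},\nonumber\\
y_\mu&=\zeta_{-4}\av{\mu-4|f_+^\mu|{-4}}\,\delta^*_{\mu-4}.
\end{align}
The squared prefactors are $80$, $1920$, $53760$ for $x_\mu$ and $240$, $6720$, $201600$ for $y_\mu$. Also $X'_{L\mu}=p_{L\mu}(5-\mu/2)x_\mu+p_{L\mu}(\mu/2-4)y_\mu$. Equation (\ref{B}) separates into three Hermitian forms in $(x_\mu,y_\mu)$, with matrices
\begin{gather}
\frac{224}{15}\begin{pmatrix}8&-4\\-4&11\end{pmatrix},\qquad
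\frac2{35}\begin{pmatrix}49&-14\\-14&103\end{pmatrix},\nonumber\\
\frac1{1260}\begin{pmatrix}171&36\\36&128\end{pmatrix}.
\end{gather}
All three are positive definite. The Hessian of $|{\bf F}|^2+|\Theta|^2$ is nonnegative, and its kernel is the tangent space of $Z$. For large enough $c_1$ and $c_2$ the full Hessian is therefore positive definite normal to the orbit. This gives a stable phase with charge $1/9$.

\subsection{BEC of spin $f\ge6$}
\label{high}

Define
\begin{gather}
\sigma=\tfrac47(f-1)(2f-3),\qquad\Lambda=\frac{20(f-2)}{3(2f-11)},\nonumber\\
G_\Lambda=\Lambda T_4/\sigma^2-T_2 .
\end{gather}
Note that $\Lambda>10/3$. We show that \emph{every unit spinor satisfies the sharp inequality}
\begin{equation}
G_\Lambda\ge G_*\equiv-\tfrac7{45}f^2(f-2)(2f-1),\label{ineq}
\end{equation}
\emph{and that for all $c_1,c_2>0$ the interaction}
\begin{equation}
e=c_0+c_1|{\bf F}|^2+c_2|\Theta|^2+G_\Lambda\label{model}
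\end{equation}
\emph{has, up to symmetry, the unique ground state}
\begin{equation}
\zeta_*=\sqrt{\frac{f-1}{2f-1}}\,\ket f+\sqrt{\frac f{2f-1}}\,\ket{1-f}.\label{zs}
\end{equation}
This is $\zeta[f,f-1]$, with $D=2f-1$. The overall scale of $e$ is immaterial, and the scattering lengths follow from Eq.~(\ref{gS}).

Rotate a given spinor so that $N$ is diagonal and $N_{zz}$ is its largest entry. Then $X_{21}=0$. Introduce the functions
\begin{equation}
d(m)=f^2-m^2,\quad h(m)=d(m)\,[(f-1)^2-m^2],
\end{equation}
which are nonnegative at the integers $|m|\le f$. Write $Q=X_{20}$, $A=X_{22}$, $H=\av{h(f_z)}$, and $\eta=H/\sigma$. With $\kappa=7f(2f-1)/30$ we have the identities
\begin{gather}
t_4=h+\sigma(t_2-\kappa),\nonumber\\
p_{42}(x)=\tfrac34\sigma-[(f-1)^2-x^2].
\end{gather}
They give $X_{40}=\sigma(Q+\eta-\kappa)$ and $X_{42}=\frac34\sigma A-R$, where
\begin{gather}
R=\sum_{|x|\le f-2}r_x\,\zeta^*_{x+1}\zeta_{x-1},\\
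r_x=[(f-1)^2-x^2]\sqrt{(f^2-x^2)[(f+1)^2-x^2]} .\nonumber
\end{gather}
Dropping the nonnegative terms $\mu=1,3,4$ of $T_4$, we get
\begin{align}
G_\Lambda\ge{}&\Lambda(Q+\eta-\kappa)^2-Q^2\nonumber\\
&+\frac{9\Lambda}{20}\Big|A-\frac{4R}{3\sigma}\Big|^2-\frac{|A|^2}3 .\label{split}
\end{align}

At $\zeta_*$ we have $\eta=0$ and $Q=Q_*\equiv2f(f-2)/3$, and all $X_{2\mu}$ and $X_{4\mu}$ with $\mu\ge1$ vanish. Our choice of $\Lambda$ means that $\Lambda(Q_*-\kappa)=Q_*$. Hence $G_\Lambda(\zeta_*)=-\kappa Q_*=G_*$. For a general spinor put $\Delta=Q-Q_*$. The first line of Eq.~(\ref{split}) equals
\begin{equation}
G_*+2Q_*\eta+\Lambda(\Delta+\eta)^2-\Delta^2 .\label{diag}
\end{equation}
We apply the elementary bound
\begin{equation}
a|x+y|^2-b|x|^2\ge-\frac{ab}{a-b}|y|^2\qquad(a>b>0)\label{elem}
\end{equation}
to the two lines of Eq.~(\ref{split}), with $(a,b)=(10/3,1)$ and $(3/2,1/3)$, respectively. The result is
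\begin{align}
G_\Lambda-G_*\ge\frac{16}{21\sigma^2}\Big[&f(f-1)(f-2)(2f-3)H\nonumber\\
&-\tfrac{15}8H^2-|R|^2\Big].\label{mid}
\end{align}

To estimate $R$, note that for $0\le x\le f-2$,
\begin{gather}
r_x^2=\omega_x\,h(x-1)\,d(x+1),\nonumber\\
\omega_x=[(f-1)^2-x^2]\frac{f+x}{f+x-2}.
\end{gather}
The numbers $\omega_x$ decrease with $x$, and $\omega_0<2f^2$, $\omega_1<f^2$. Put $\epsilon_0=1/2$ and $\epsilon_x=1$ for $x\ge1$. Then $|R|\le\sum_{\pm,x}\epsilon_xr_x|\zeta_{\pm(x+1)}\zeta_{\pm(x-1)}|$, and the Cauchy-Schwarz inequality gives
\begin{align}
|R|^2\le{}&\sum_{\pm,x}\epsilon_xh(x-1)|\zeta_{\pm(x-1)}|^2\nonumber\\
&\times\sum_{\pm,x}\epsilon_x\omega_xd(x+1)|\zeta_{\pm(x+1)}|^2\nonumber\\
\le{}&2f^2\av d\sum_{|m|\le f-3}h(m)|\zeta_m|^2 .\label{R}
\end{align}
Indeed, each component has total weight at most 2 in the first sum and occurs at most once in the second. In particular $|R|^2\le2f^2\av dH$. We also have $H\le(f-1)^2\av d$. There are now two cases.

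(a) If $\av d\le f^2/4$, Eq.~(\ref{mid}) shows that $G_\Lambda-G_*$ is at least
\[
\frac{7f^2H}{3(2f-3)^2}\left[\frac{(f-2)(2f-3)}{f(f-1)}-\frac{15}{32}-\frac{f^2}{2(f-1)^2}\right].
\]
The bracket increases with $f$ and equals $9/800$ at $f=6$. The prefactor is at least $7H/12$. Therefore
\begin{equation}
G_\Lambda-G_*\ge H/200 .\label{near}
\end{equation}

(b) If $\av d>f^2/4$, the eigenvalues of $N$ lie in $[0,3f^2/4]$ and add up to $J$. The sum of their squares is largest for the triple $(3f^2/4,\,J-3f^2/4,\,0)$. Thus $T_2\le f^2(7f^2-4f+16)/36$. Using $G_\Lambda\ge-T_2$, we find for $f\ge6$
\begin{equation}
G_\Lambda-G_*\ge\frac{f^2(7f^2-40f-8)}{60}>0 .\label{far}
\end{equation}

This proves Eq.~(\ref{ineq}). Equality requires $H=0$, hence $R=0$, and then $\Delta=0$ by Eqs.~(\ref{split}) and (\ref{diag}). So a minimizer of $G_\Lambda$ occupies only $|m|=f$ and $f-1$, and has $\av{f_z^2}=f(f-1)$.

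The spinor $\zeta_*$ minimizes each term of Eq.~(\ref{model}), so every ground state must do the same. Uniqueness now follows from an observation that we shall use again: \emph{a spinor in $Z$ that occupies only $\pm m$ and $\pm m'$, with $m>m'>0$ and $\av{f_z^2}=mm'$, lies in the orbit of $\zeta[m,m']$.} Indeed, the two pairs have populations $P=m'/(m+m')$ and $P'=m/(m+m')$. Since $mP=m'P'$, the condition $F_z=0$ makes their relative imbalances opposite, say $v$ and $-v$. The two contributions to $\Theta$ then have moduli $P\sqrt{1-v^2}$ and $P'\sqrt{1-v^2}$. They can cancel only for $v=\pm1$. The two signs are related by a half turn, and the two remaining phases are removed by a gauge transformation and a rotation about $z$. This completes the proof of results (i) and (ii).

The phase persists when the scattering lengths are varied. Near $\zeta_*$, the energy excess is at least $H/200+c_1|{\bf F}|^2+c_2|\Theta|^2$. Here $H$ controls the components $|m|\le f-2$, and $F_z$ controls population transfer between the two occupied components. The quantities $F_x+iF_y$ and $\Theta$ then control the independent combinations $\sqrt{f-1}\,\zeta_{f-1}+\sqrt f\,\zeta_{-f}$ and $\sqrt f\,\zeta_{f-1}-\sqrt{f-1}\,\zeta_{-f}$. The minimum is thus nondegenerate normal to the orbit. For all nearby $g_S$ there is a single nearby stationary orbit, and it is the ground state. It still occupies only $m=f$ and $1-f$, because a minimum in this symmetry-fixed subspace is stationary in the whole space \cite{KU}. Its magnetization is small, and vanishes exactly when the one linear condition (\ref{stat}) holds.

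\section{Vortices of arbitrary rational charge}
\label{IV}

The phases (\ref{zs}) supply every fraction with an odd denominator. For even denominators we use $\tilde\zeta=\zeta[f,f-2]$ with $f$ odd, which has $D=2f-2$. We show that \emph{for all sufficiently large odd $f$ such that $16f-7$ is not a square, $\tilde\zeta$ is the unique ground state, up to symmetry, of a contact interaction.} Given any denominator $b$, the progression $f\equiv1\pmod{2b}$ contains infinitely many such $f$, since the squares have density zero. Result (iii) then follows. All asymptotic statements below refer to $f\to\infty$.

Label the components by $k=f-|m|$, so that $d_k=k(2f-k)$ and $h_k=d_k(d_k-d_1)$. We add one multipole to the energy in order to empty the level $k=1$. Let $r=\sqrt{16f-7}$. As $r$ is irrational, there is an even $L$ with $|2L+1-r|<2$. For $\ell=L(L+1)$ this is equivalent to $|\ell-4f+1|<r$. The ratio $\tau_k=t_L(f-k)/t_L(f)$ is the Hahn polynomial \cite{KLS}
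\begin{equation}
\tau_k=\sum_j(-1)^j\binom kj\frac{(L+j)!\,(2f-j)!}{j!\,(L-j)!\,(2f)!}.\label{hahn}
\end{equation}
Its mean in the state $\tilde\zeta$ is negative:
\begin{equation}
\tilde\tau=\frac{f-2+f\tau_2}{2f-2}=\frac{(\ell-4f+1)^2-r^2}{8(f-1)(2f-1)}<0 .
\end{equation}
Since $\ell/f\to4$, Eq.~(\ref{hahn}) gives
\begin{equation}
(\tau_1,\dots,\tau_5)\to(-1,-1,-\tfrac13,\tfrac13,\tfrac{11}{15}).\label{lim}
\end{equation}

We also need a bound uniform in $k$. Let $\ket\Omega$ be the spin coherent states and ${\cal P}_L$ the Legendre polynomial. The operator $(2f+1)\int{\cal P}_L(\cos\vartheta)\ket\Omega\langle\Omega|\,d\Omega/4\pi$ is proportional to $t_L(f_z)$ and has norm at most 1. Its eigenvalue at $m=f$ is
\[
(2f+1)\int_0^1{\cal P}_L(2u-1)u^{2f}du=\prod_{j=1}^L\frac{2f+1-j}{2f+1+j},
\]
which tends to $\exp(-2)>1/8$. Hence $|\tau_k|\le8$ for all $k$ when $f$ is large.

Now set $\nu=7f^2$ and
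\begin{equation}
\tilde G=G_{\tilde\Lambda}+\frac{\nu}{2|\tilde\tau|}\,\frac{T_L}{t_L(f)^2},
\end{equation}
with $\tilde\Lambda$ to be chosen. At $\tilde\zeta$ all nonaxial multipoles in $\tilde G$ vanish. There $Q$ takes the value $\tilde Q=f(2f-7)/3$, and $Y\equiv Q+\eta-\kappa$ takes a value $\tilde Y=f^2/5+O(f)$. Up to a constant, the mean field in Eq.~(\ref{stat}) is
\begin{equation}
\phi_k=2\tilde Qd_k+2\tilde\Lambda\tilde Y(h_k/\sigma-d_k)-\nu\tau_k .
\end{equation}
We fix $\tilde\Lambda$ by $\phi_2=\phi_0$. With $\varepsilon=7/[4(f-1)]$, this reads $\tilde\Lambda\tilde Y(1-\varepsilon)=\tilde Q+\nu(1-\tau_2)/(2d_2)$. Thus $\tilde\Lambda=10/3+O(1/f)$. In terms of $s=2d_k/d_2$,
\begin{align}
\phi_k-\phi_0={}&\frac{2\tilde\Lambda\tilde Y}{\sigma}d_k(d_k-d_2)\nonumber\\
&-\nu\big[\tau_k-1+\tfrac12(1-\tau_2)s\big]\nonumber\\
={}&\tfrac{14}3f^2\big\{s^2-\tfrac72s+\tfrac32(1-\tau_k)\nonumber\\
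&\qquad\quad+o(1)(1+s^2)\big\},
\end{align}
uniformly in $k$. For $k=1,3,4,5$ the braces tend to $1/2$, $1/2$, $3$, $79/10$, by Eq.~(\ref{lim}). For $k\ge6$ we have $s\ge6-o(1)$ and $\tau_k\le8$, so they exceed $s^2/10$. There is therefore a constant $c>0$, independent of $f$, such that
\begin{equation}
\av\phi-\phi_0\ge cW,\quad W\equiv\sum_{|m|\ne f,\,f-2}d(m)^2|\zeta_m|^2 .
\end{equation}

Take any spinor in the frame of Sec.~\ref{high}, and put $x=Q-\tilde Q$. We use Eq.~(\ref{split}) with $\tilde\Lambda$ in place of $\Lambda$. As $\tilde\Lambda\ge3$, its second line is at least $-|R|^2/\sigma^2$ by Eq.~(\ref{elem}). We also use $T_L/t_L(f)^2\ge\av\tau^2\ge2\tilde\tau\av\tau-\tilde\tau^2$. This gives
\begin{equation}
\tilde G-\tilde G(\tilde\zeta)\ge cW+\tilde\Lambda(Y-\tilde Y)^2-x^2-|R|^2/\sigma^2 .
\end{equation}
From $h=d(d-d_2)+(2f-3)d$ we obtain $Y-\tilde Y=(1-\varepsilon)x+z$, where $z=\av{d(d-d_2)}/\sigma$ and $|z|\le W/\sigma$. By Eq.~(\ref{elem}) with $(a,b)=(3,2)$, the two middle terms add up to at least $x^2-7z^2$ for large $f$. Moreover $\sigma\ge f^2$ and $W\le f^2\av d$, while Eq.~(\ref{R}) gives $|R|^2\le2f^2\av dW$. Therefore
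\begin{equation}
\tilde G-\tilde G(\tilde\zeta)\ge x^2+\big(c-9\av d/f^2\big)W .\label{last}
\end{equation}

It remains to bound $\av d$ for a minimizer $\zeta$ of $\tilde G$. We have $\tilde\Lambda-\Lambda=O(1/f)$, and $T_4/\sigma^2=O(f^4)$ for all spinors. Both $\tilde G(\tilde\zeta)$ and $G_*$ equal $-14f^4/45+O(f^3)$. Hence
\begin{equation}
G_\Lambda(\zeta)\le\tilde G(\zeta)+O(f^3)\le G_*+O(f^3).
\end{equation}
This excludes the case (\ref{far}), and Eq.~(\ref{near}) gives $H=O(f^3)$. It follows that $\av d^2\le\av{d^2}=H+d_1\av d=O(f^3)$. The coefficient of $W$ in Eq.~(\ref{last}) is then positive.

Thus $\tilde\zeta$ minimizes $\tilde G$, and every minimizer has $W=x=0$. It occupies only $|m|=f$ and $f-2$, with $\av{f_z^2}=f(f-2)$. By the observation in Sec.~\ref{high}, the interaction $e=c_0+c_1|{\bf F}|^2+c_2|\Theta|^2+\tilde G$ with $c_1,c_2>0$ has the unique ground state $\tilde\zeta$, as claimed.

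\section{Statics and dynamics of the vortices}
\label{V}

We return to the phase (\ref{zs}) with $f\ge6$, in two dimensions, and write $q=2f-1$. Its nematic tensor is $N={\rm diag}(f,f,f^2-f)$. A rotation preserving the state must preserve the $z$ axis, and it cannot reverse that axis because $m=-f$ is empty. The symmetry is thus a $q$-fold axis. Every loop is homotopic to one of the loops
\begin{equation}
\zeta_l(\beta)=\sqrt{\frac{f-1}q}\,e^{il_1\beta}\ket f+\sqrt{\frac fq}\,e^{il_2\beta}\ket{1-f},\label{loop}
\end{equation}
where $\beta$ is the polar angle and $l_1,l_2$ are integers. The gauge and spin charges are
\begin{equation}
n=\frac{(f-1)l_1+fl_2}q,\qquad n_s=\frac{l_2-l_1}q .
\end{equation}
Since a $4\pi$ rotation is contractible, the homotopy classes are labeled by $n$ and by $n_s$ modulo 2.

In a uniform BEC the energy of a vortex grows logarithmically with the system size. The coefficient is $\pi\rho\,{\cal E}$, where ${\cal E}=\oint|\partial_\beta\zeta|^2d\beta/2\pi$. We say that a vortex splits if the sum of $\cal E$ over some set of vortices with the same total class is smaller than its own $\cal E$. The loop (\ref{loop}) has ${\cal E}=[(f-1)l_1^2+fl_2^2]/q$. Dividing it into single windings of single components costs
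\begin{align}
{\cal E}_1(l)&=[(f-1)|l_1|+f|l_2|]/q\nonumber\\
&=\max\{|n|,\ |n+2f(f-1)n_s|/q\}.\label{E1}
\end{align}
This is smaller unless $|l_1|,|l_2|\le1$.

We must also allow loops that tilt the axis. A loop of least $\cal E$ in its class is a geodesic. Its gauge phase is linear in $\beta$, and its rotation is the motion of a free symmetric top with inertia tensor $N$:
\begin{equation}
U(\beta)=e^{-ik\beta\,\hat{\bf u}\cdot{\bf f}}\,e^{i\gamma k\hat u_z\beta f_z},\qquad\gamma=\frac{f-2}{f-1}.
\end{equation}
If the loop is not of the form (\ref{loop}), it closes only for an integer $k\ge1$. Then ${\cal E}=n^2+fk^2(1-\gamma\hat u_z^2)$, and the class has a representative $l$ with $|n_s|=k(1-\gamma|\hat u_z|)$. Thus ${\cal E}>n^2+1>|n|$ and ${\cal E}\ge f|n_s|$. The second entry of the maximum in Eq.~(\ref{E1}) is at most $|n|/q+(1-1/q)f|n_s|$. Hence ${\cal E}>{\cal E}_1(l)$, and tilted loops offer no gain.

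Since ${\cal E}_1$ is subadditive, the least cost of a class over all splittings is the least ${\cal E}_1(l)$ among its representatives. These differ by multiples of $(-2f,2f-2)$, for which ${\cal E}_1>2$. So \emph{exactly eight nontrivial classes do not split}, namely those with $|l_1|,|l_2|\le1$. Their charges are
\begin{equation}
\pm\frac{f-1}{2f-1},\quad\pm\frac f{2f-1},\quad\pm\frac1{2f-1},\quad\pm1 .
\end{equation}
In particular, every vortex of charge above unity splits. The charges $\pm1/q$ and $\pm1$ have the same logarithmic energy as their two constituents. Whether they are bound depends on core energies, which we do not evaluate.

The smallest charge is carried by an exact solution in the trap $V=r^2/2$. Choose $c_0$ so that $e_*=e(\zeta_*)>0$, and set
\begin{equation}
\psi=u(r,t)\,\zeta_{(-1,1)}(\beta).\label{exact}
\end{equation}
The spinor is stationary for $e$ at every $\beta$, and its two components have the same centrifugal barrier. All $2f+1$ GP equations therefore reduce to
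\begin{equation}
i\partial_tu=\Big[-\frac1{2r}\partial_rr\partial_r+\frac1{2r^2}+\frac{r^2}2+e_*|u|^2\Big]u .
\end{equation}
This is the equation of a singly quantized scalar vortex. The state (\ref{exact}) has ${\bf F}=0$ everywhere, and its circulation on every circle about the axis is $2\pi\hbar/[(2f-1)M]$. It extends the spin-2 vortex of type 1/3-2/3 of Ref.~\cite{GA}.

Let $u_0(r)e^{-i\mu_0t}$ be the stationary solution. The scaling symmetry of Pitaevskii and Rosch \cite{PR} gives the further exact solutions
\begin{equation}
u=\frac1\lambda u_0\Big(\frac r\lambda\Big)\exp\Big[\frac{i\dot\lambda r^2}{2\lambda}-i\mu_0\!\int\!\frac{dt}{\lambda^2}\Big],
\end{equation}
where $\ddot\lambda+\lambda=\lambda^{-3}$. Thus $\lambda^2=C+\sqrt{C^2-1}\cos2(t-t_0)$ with $C\ge1$. The vortex breathes at twice the trap frequency for any amplitude.

\section{Summary and discussion}
\label{VI}

Equation (\ref{main}) gives the smallest vortex charge in a stable unmagnetized BEC of any spin. Symmetry alone would allow $1/(2f-1)$ for all $f\ge2$. Energetics forbids this value for $f=3$ and $4$, so charges that are not multiples of $1/2$ or $1/3$ first appear at $f=5$. For all $f\ge6$ the value is attained in the unique ground state of the interaction (\ref{model}), in which the spin and singlet couplings need only be positive, as for the spin-2 cyclic phase. When all spins are allowed, every rational charge occurs.

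These results are exact within mean-field theory with contact interactions at zero field. The range $f\ge6$ includes the spins of erbium and dysprosium, but we make no claim about their actual scattering lengths, and dipolar forces are not included. Exactly zero magnetization in the phase (\ref{zs}) requires one linear relation among the scattering lengths, although its $(2f-1)$-fold symmetry holds in an open region. We have not decided whether the spin-5 phase of charge $1/9$ can be a global minimum. The dynamical stability of the trapped vortex (\ref{exact}) also remains open.

\end{document}
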